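\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ff}{\mathbf f}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\turn}{turn}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\lk}{lk}

\title{Coordinate changes on colored Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

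\begin{abstract}
We prove that, over any commutative ring $\Lambda$, the colored $\gl_N$-Khovanov--Rozansky complex attached to a monic polynomial $f$ depends functorially on the algebra $\Lambda[x]/(f)$. This structure is invariant under isotopy and compatible with cobordisms. It integrates the Witt action of Gu\'erin and Roz, defines it over $\Z$, and accounts for all infinitesimal symmetries of the ground ring that lift to link homology. As an application, we answer a question of Wang on the splitting of unreduced homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Goal of the paper}

Let $D$ be a diagram of a link colored by exterior powers. Its equivariant $\gl_N$-complex $C(D)$ is defined over the ring $R=\Z[E_1,\dots,E_N]$ of symmetric polynomials. A monic polynomial $f$ of degree $N$ over a commutative ring $\Lambda$ specializes it to a complex $C_f(D)$, which is $\Lambda[x]/(f)$ for the uncolored unknot.

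Gu\'erin and Roz \cite{GR26} proved that, when $2$ is invertible, the positive half $\mathfrak W$ of the Witt algebra acts on the equivariant homology, and that the action is a link invariant. This Lie algebra consists of the infinitesimal changes of the coordinate $x$. We show that the coordinate plays no role at all.

\begin{thm}\label{main}
Every isomorphism of $\Lambda$-algebras $\Lambda[x]/(f_1)\to\Lambda[x]/(f_0)$ induces an isomorphism of complexes $C_{f_1}(D)\to C_{f_0}(D)$, compatibly with composition and with change of $\Lambda$. Any two diagrams of a colored link are related by a zigzag of homotopy equivalences that commute with these isomorphisms.
\end{thm}

In other words, $C(D)$ descends to the moduli stack over $\Z$ of algebras of rank $N$ that are locally generated by one element, and its class in the derived category is a link invariant. For example, the whole group scheme $\Aut(\Z[x]/(x^N))$ acts on the non-equivariant complex. After explicit twists, cobordism maps respect this structure, so that homology becomes a functor (Theorem~\ref{funct})
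\[
\left\{\begin{array}{c}\text{Twisted colored links in }\mathbb R^3\\ \text{Balanced cobordisms}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{Coherent sheaves on the stack}\\ \text{Morphisms of sheaves}\end{array}\right\}.
\]

Differentiating gives a sharp form of the theorem of \cite{GR26}. Write $\Bbbk_N=\Bbbk\otimes_\Z R$, and let $H(L;\Bbbk)$ be the homology of $\Bbbk\otimes_\Z C(D)$.

\begin{thm}\label{witt}
Let $\Bbbk$ be any commutative ring.
\begin{enumerate}
\item The generators $(L_n)_{n\ge-1}$ of $\mathfrak W$ act on $H(L;\Bbbk)$, and the action is a link invariant. It is the derivative of an action of the automorphism group of the affine line. In particular the Landweber--Novikov algebra acts, and for $\Bbbk=\mathbb F_p$, including $p=2$, so do the Steenrod reduced powers.
\item For all $n\ge-1$, one has $\sum_{k=0}^N(-1)^kE_kL_{n+N-k}=0$.
\item If $2$ is invertible, the action of \cite{GR26} on homology does not depend on its parameters $s$ and $\lambda$. It agrees with ours up to a twist determined by the framing.
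\item Suppose that $\Bbbk$ is a unique factorization domain in which $2\ne0$. A derivation of $\Bbbk_N$ over $\Bbbk$ lifts to $H(L;\Bbbk)$ for every link $L$ if and only if it is a $\Bbbk_N$-linear combination of $L_{-1},\dots,L_{N-2}$.
\end{enumerate}
\end{thm}

Here a \emph{lift} of a derivation $\partial$ is any additive operator $\nabla$ such that $\nabla(rm)=\partial(r)m+r\nabla(m)$.

In positive characteristic the group sees more than its Lie algebra. Shumakovitch \cite{Shu} (for $p=2$) and Wang \cite{Wang} proved that $\gl_p$-homology in characteristic $p$ is the tensor product of its reduced version with the homology of the unknot; see also \cite{QRSWr}. After his Theorem~1.1, Wang leaves open whether this persists whenever the characteristic divides $N$. We determine exactly when it holds.

\begin{thm}\label{split}
For a nonzero commutative ring $\Bbbk$, the following are equivalent.
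\begin{enumerate}
\item For every uncolored link with a base point, the non-equivariant $\gl_N$-homology over $\Bbbk$ is isomorphic, as a bigraded $\Bbbk[x]$-module, to the reduced homology tensored with $\Bbbk[x]/(x^N)$.
\item The ring $\Bbbk$ has prime characteristic $p$, and $N$ is a power of $p$.
\end{enumerate}
In this case reduced homology does not depend on the base point.
\end{thm}

\subsection{Symmetries of link homology}

Khovanov and Rozansky \cite{KR16} found a Witt action on triply graded homology. Qi, Robert, Sussan and Wagner constructed one on $\gl_N$-foams \cite{QRSWf}. They also obtained an $\mathfrak{sl}_2$-action on uncolored link homology \cite{QRSWl}, since extended to skein lasagna modules \cite{QRSWW}. The Witt action on $\gl_N$-homology is due to Gu\'erin and Roz \cite{GR25,GR26}. It puts a coefficient $\frac12$ on cups, caps and saddles, which we remove by treating the two orientations of a circle differently. Our twists of crossings are the integrated form of their red dots at $s=1$, $\lambda=0$.

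Several other results point toward Theorem~\ref{main}. Over $\mathbb C$, the isomorphism type of the homology of $C_f(D)$ depends only on the multiplicities of the roots of $f$ \cite{RoW}; see \cite{MTV} for $N=2$. Khovanov and Kitchloo \cite{KK} deformed foam evaluation by rescaling the differences $X_i-X_j$ by units, as a change of coordinate does. Landweber--Novikov operations on Soergel bimodules are due to Kitchloo \cite{Kit}, and Steenrod operations on categorified quantum groups to Beliakova and Cooper \cite{BC}.

\subsection{Invariance via traces}

We never write down a Reidemeister equivalence. Bar-Natan's argument for simple tangles \cite{Bar} shows that such a map is equivariant up to an invertible decoration. This decoration is determined by the weights of the one-parameter groups that rescale a double root of $f$. We compute the weights by differentiating a character, and the self-duality of state spaces reduces that derivative to a signed count of colorings.

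\subsection{Structure of the paper}

Section~\ref{sec:foam} defines the action on foams and Section~\ref{sec:complex} the action on complexes. Theorem~\ref{main} is proved in Section~\ref{sec:inv}, and cobordisms are treated in Section~\ref{sec:funct}. Sections~\ref{sec:witt} and~\ref{sec:split} prove Theorems~\ref{witt} and~\ref{split}. The main external inputs are Theorems~\ref{RW} and~\ref{ETW}. No result of \cite{GR26} is used.

\subsection{Notations}

Fix $N\ge2$. All rings are commutative. Put
\[
P=\Z[X_1,\dots,X_N],\qquad R=P^{\mathfrak S_N},\qquad B_a=P^{\mathfrak S_a\times\mathfrak S_{N-a}},\qquad \ff=\prod_i(x-X_i).
\]
Thus $B_1=R[x]/(\ff)$. Unadorned tensor products are over $R$. A monic polynomial $f\in\Lambda[x]$ of degree $N$ is the same as a ring map $R\to\Lambda$, and we write $\mathsf M_f=\Lambda\otimes\mathsf M$ for an $R$-module $\mathsf M$. The symbols $h_n$ and $p_n$ denote complete homogeneous and power sum polynomials, and $\str$ is the alternating sum of traces on a complex.

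On $\{0,1,2\}$ we use the functions
\[
\eta(\alpha)=\alpha(2-\alpha),\qquad \delta(\alpha)=\tbinom\alpha2,\qquad\text{so that}\quad \alpha=\eta+2\delta .
\]
Quantum grading shifts are omitted. The grading is recovered, up to an overall shift, from the coordinate changes $x\mapsto tx$.

\section{Coordinate changes and foams}\label{sec:foam}

\subsection{Webs and foams}

We use the webs and foams of \cite[Section~2.1]{GR26}, and draw the three edges at a vertex tangent to each other. A foam is given by a movie of isotopies and basic foams: decorations, associativity moves, digon cups and caps, zips, unzips, cups, caps and saddles. A facet of thickness $a$ is decorated by an element of $B_a$.

A \emph{pigmentation} $c$ (a coloring in \cite{RW}) assigns to each facet or edge $e$ of thickness $a$ an $a$-element set $c(e)\subset\{1,\dots,N\}$. At each binding or vertex, the thick set must be the disjoint union of the two thin ones. A decoration $Q$ has a value $Q(c)\in P$, obtained by substituting on each facet $e$ the variables indexed by $c(e)$ for the first $a$ variables and the others for the last $N-a$. The Robert--Wagner evaluation of a closed foam with decoration $Q$ is
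\begin{equation}\label{eval}
\langle F\rangle=\sum_c\pm\,Q(c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij}(c))/2}\in R .
\end{equation}
Here $F_{ij}(c)$ is the closed surface formed by the facets that carry exactly one of $i$ and $j$, and the signs do not depend on $Q$.

For webs in a disk with the same boundary, $\Hom(\Gamma_0,\Gamma_1)$ is the $R$-module of linear combinations of foams, modulo those that evaluate to zero however they are completed to closed foams. Hence two decorations with the same values define the same morphism. The state space of a closed web is $\F(\Gamma)=\Hom(\varnothing,\Gamma)$. Bending identifies every $\Hom(\Gamma_0,\Gamma_1)$ with a state space.

\begin{thm}[{\cite{RW}, see also \cite[Section~2]{ETW}}]\label{RW}
Let $\Gamma$ be a closed web.
\begin{enumerate}
\item The identity of $\Gamma$ is a finite sum of morphisms that factor through the empty web. The module $\F(\Gamma)$ is free, and its graded rank is the MOY evaluation of $\Gamma$.
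\item The pairing $(G,F)=\langle\overline G\circ F\rangle$ on $\F(\Gamma)$ is perfect, where $\overline G$ is the reflection of $G$.
\item If $\Gamma$ is a union of circles, decorated cups identify $\F(\Gamma)$ with the tensor product of the corresponding rings $B_a$.
\end{enumerate}
\end{thm}

\begin{lem}\label{trace}
A decoration $Q$ of a closed web $\Gamma$ has trace $\sum_cQ(c)$ on $\F(\Gamma)$.
\end{lem}

\begin{proof}
Insert the factorization of the identity into $\Gamma\times S^1$. This shows that the trace is the evaluation of $\Gamma\times S^1$ decorated by $Q$. All the surfaces $F_{ij}(c)$ are unions of tori, so the evaluation is $\sum_c\pm Q(c)$. Over the fraction field of $P$, the indicator function of a pigmentation is an idempotent decoration. Its trace is a dimension, so every sign is positive.
\end{proof}

\subsection{The groupoid of coordinate changes}

Let $\xi_0,\dots,\xi_{N-1}$ be variables, and put
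\[
\phi(x)=\sum_k\xi_kx^k,\qquad u_{ij}=\frac{\phi(X_i)-\phi(X_j)}{X_i-X_j},\qquad S=R[\xi]\Bigl[\prod_{i<j}u_{ij}^{-1}\Bigr].
\]
The product of the $u_{ij}$ is a ratio of two Vandermonde determinants. It is therefore the determinant of $1,\phi,\dots,\phi^{N-1}$ in the basis $1,x,\dots,x^{N-1}$ of $R[\xi][x]/(\ff)$. So a ring map $S\to\Lambda$ is a pair $(f,\phi)$ in which $\phi$ generates the algebra $\Lambda[x]/(f)$. If $f^\phi$ denotes the characteristic polynomial of $\phi$, such a pair is the same as an isomorphism
\[
\Lambda[x]/(f^\phi)\longrightarrow\Lambda[x]/(f),\qquad x\longmapsto\phi .
\]

Define $\tau\colon P\to S\otimes P$ by $\tau(X_i)=\phi(X_i)$. It sends $B_a$ to $S\otimes B_a$, and its restriction $R\to S$ represents $(f,\phi)\mapsto f^\phi$. Inverting isomorphisms exchanges this restriction with the inclusion $R\subset S$, so both are flat.

\begin{dfn}
An \emph{equivariant module} is an $R$-module $\mathsf M$ with a $\tau$-semilinear map $\Phi\colon\mathsf M\to S\otimes\mathsf M$ whose specializations $\Phi_\phi\colon\mathsf M_{f^\phi}\to\mathsf M_f$ satisfy
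\[
\Phi_x=\mathrm{id},\qquad \Phi_{\psi\circ\phi}=\Phi_\phi\Phi_\psi .
\]
An element $m$ is \emph{invariant} if $\Phi(m)=m$.
\end{dfn}

Equivariant modules are the quasi-coherent sheaves on the stack of the introduction. By flatness, kernels and homology modules of equivariant maps are equivariant.

\subsection{The action on foams}

For a pigmentation $c$ and a pair $\{i,j\}$, write $\alpha_e=|c(e)\cap\{i,j\}|$. A \emph{weight} on a web or foam is a function of $c$ and $\{i,j\}$ of the form $w=\sum_eg_e(\alpha_e)$, where the $g_e$ are real functions on $\{0,1,2\}$. We write $w_{ij}(c)$ for its values, and $\delta_e$ for $\delta(\alpha_e)$. A weight is \emph{integral} if the $g_e$ can be taken integer valued. In that case
\[
c\longmapsto\prod_{i<j}u_{ij}^{w_{ij}(c)}
\]
is the value of an invertible decoration $u^w$ with coefficients in $S$. Indeed, the factor coming from $e$ is a unit that is invariant under $\mathfrak S_a\times\mathfrak S_{N-a}$.

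At a vertex whose thin edges give the numbers $\alpha$ and $\beta$, the weight
\begin{equation}\label{vertex}
\alpha\beta=\delta(\alpha+\beta)-\delta(\alpha)-\delta(\beta)
\end{equation}
is integral. Let $\turn(e)$ be the total turning angle of an edge divided by $2\pi$, and set
\[
\nu(\Gamma)=\sum_{\text{merge vertices}}\alpha\beta+\sum_e\turn(e)\,\alpha_e .
\]
The second sum adds the rotation numbers of the curves pigmented by $i$ and by $j$. For a closed web $\nu$ is integral, as one sees by making all vertices point upward.

To a basic foam $F\colon\Gamma_0\to\Gamma_1$ we attach a weight $\deg(F)$, given in the table below, and the weight
\[
\omega(F)=\tfrac12\bigl(\deg(F)+\nu(\Gamma_0)-\nu(\Gamma_1)\bigr).
\]
The sign $\epsilon=\pm1$ is the change in the rotation number of the underlying oriented curves.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c}
 & \deg & \nu(\Gamma_1)-\nu(\Gamma_0) & \omega\\ \hline
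\text{isotopy, decoration, associativity} & 0&0&0\\
\text{digon cup} & -\alpha\beta & \alpha\beta & -\alpha\beta\\
\text{digon cap} & -\alpha\beta & -\alpha\beta & 0\\
\text{zip} & \alpha\beta & \alpha\beta & 0\\
\text{unzip} & \alpha\beta & -\alpha\beta & \alpha\beta\\
\text{cup, cap} & -\eta & \epsilon\alpha & -\frac12(\eta+\epsilon\alpha)\\
\text{saddle} & \eta & \epsilon\alpha & \frac12(\eta-\epsilon\alpha)
\end{array}
\]
Since $\eta\equiv\alpha \pmod 2$, every entry of the last column is integral. Extend $\deg$ and $\omega$ additively to movies. The first column counts the saddles of the surface $F_{ij}(c)$ minus its births and deaths. So for a closed movie,
\begin{equation}\label{closed}
\omega(F)_{ij}(c)=-\tfrac12\chi(F_{ij}(c)).
\end{equation}

For a movie $F$ with decoration $Q$, let $\Phi(F)$ be the same movie with decoration $u^{\omega(F)}\tau(Q)$. Extend $\Phi$ semilinearly.

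\begin{prop}\label{action}
The map $\Phi$ makes every $\Hom(\Gamma_0,\Gamma_1)$ an equivariant module. Vertical and planar compositions are equivariant.
\end{prop}

\begin{proof}
On movies, $\Phi$ respects both compositions because $\omega$ is a sum of local terms. Since $\tau(X_i-X_j)=u_{ij}(X_i-X_j)$, formulas \eqref{eval} and \eqref{closed} give
\begin{equation}\label{evalequi}
\langle\Phi(F)\rangle=\tau\langle F\rangle
\end{equation}
for closed movies.

Let $F$ be a linear combination of movies that vanishes in $\Hom(\Gamma_0,\Gamma_1)$. Any completion can be arranged as a movie $G$ with a hole, in which $F$ runs while the outside stands still. By \eqref{evalequi}, the completion of $\Phi(F)$ by $\Phi(G)$ evaluates to zero.

Now $x$ is a polynomial in $\phi$ modulo $\ff$, so $\tau(B_a)$ spans $S\otimes B_a$ over $S$. As $u^{\omega(G)}$ is invertible, the $\Phi(G)$ span all completions over $S$. Hence every completion of $\Phi(F)$ evaluates to zero. Clearing denominators and expanding in the $\xi_k$ shows that $\Phi(F)=0$ in $S\otimes\Hom(\Gamma_0,\Gamma_1)$. Thus $\Phi$ is well defined.

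Finally $u_{ij}=1$ for $\phi=x$, and the composition law follows from the chain rule
\[
\frac{\psi\phi(X_i)-\psi\phi(X_j)}{X_i-X_j}
=\frac{\psi\phi(X_i)-\psi\phi(X_j)}{\phi(X_i)-\phi(X_j)}\cdot\frac{\phi(X_i)-\phi(X_j)}{X_i-X_j}
\]
in the universal case.
\end{proof}

\section{Colored Khovanov--Rozansky homology}\label{sec:complex}

\subsection{Twists}

A \emph{twisted web} is a pair $(\Gamma,w)$ with $w$ an integral weight. On morphisms $(\Gamma,w)\to(\Gamma',w')$ we replace $\Phi(F)$ by $u^{w'}\Phi(F)u^{-w}$. By the chain rule, Proposition~\ref{action} remains true. An undecorated foam is then invariant as soon as
\begin{equation}\label{invariant}
\omega(F)+w'-w=0 .
\end{equation}

\subsection{The complex}

Consider a crossing of two upward strands, colored $a$ at the bottom left and $b$ at the bottom right. Put $m=\min(a,b)$. For $0\le k\le m$, let $W_k$ be the web
\[
\begin{tikzpicture}[scale=.7,font=\small,baseline=0]
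\draw[->] (0,-1.5) node[below]{$I$} -- (0,1.5) node[above]{$J'$};
\draw[->] (2,-1.5) node[below]{$J$} -- (2,1.5) node[above]{$I'$};
\draw[->] (2,-1) -- (1,-.8); \draw (1,-.8) node[below]{$Y$} -- (0,-.6);
\draw[->] (0,.6) -- (1,.8); \draw (1,.8) node[above]{$V$} -- (2,1);
\node[left] at (0,0){$M$}; \node[right] at (2,0){$Z$};
\end{tikzpicture}
\qquad
\begin{array}{ll}
|I|=|I'|=a, & |J|=|J'|=b,\\
|Z|=k, & |M|=a+b-k,\\
|Y|=b-k, & |V|=a-k.
\end{array}
\]
Each letter denotes both an edge and its set of pigments. The four ends of a crossing are drawn parallel, and every edge of $W_k$ has zero turning.

A negative crossing is the complex $W_0\to\dots\to W_m$ and a positive crossing is $W_m\to\dots\to W_0$, with $W_m$ in homological degree $0$. The differential $W_k\to W_{k+1}$ is the following undecorated movie. Digon cups split an edge of thickness $1$ off $Y$ and off $V$. After associativity moves, an unzip splits an edge of thickness $1$ off $M$, and a digon cap merges it into $Z$. The differential $W_{k+1}\to W_k$ is the reflected movie. We twist $W_k$ by
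\begin{equation}\label{crosstwist}
w^-=\delta_M-\delta_Y-\delta_V,\qquad w^+=-\delta_Z
\end{equation}
at a negative and a positive crossing respectively.

\begin{lem}\label{diff}
The differentials are invariant.
\end{lem}

\begin{proof}
Apply \eqref{vertex}, noting that $\delta$ vanishes on edges of thickness $1$. In $W_k\to W_{k+1}$, only the two digon cups and the unzip contribute to $\omega$, and their sum is $w^-(W_k)-w^-(W_{k+1})$. In the reflected movie only the digon cup on $Z$ contributes, and it gives $w^+(W_{k+1})-w^+(W_k)$. In both cases \eqref{invariant} holds.
\end{proof}

A \emph{mark} is a point of a diagram, away from the crossings, labeled by a function $g\colon\{0,1,2\}\to\Z$. It adds $g(\alpha_e)$ to the twist of every resolution, where $e$ is the edge containing it. A marked tangle diagram $T$ thus has a complex $\br T$ of twisted webs with invariant differentials. For a marked link diagram, $C(D)=\F(\br D)$ is a complex of equivariant modules. Its underlying complex is the usual one and does not depend on the marks.

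For a component $K$ of a link diagram, let $\rot(K)$ be its rotation number and $\wri(K)$ the signed number of its self-crossings. Their sum is odd by Whitney's formula. Hence
\begin{equation}\label{gzero}
g^0_K=\tfrac12\rot(K)\,\alpha-\tfrac12\wri(K)(\eta-2\delta)+\tfrac12\eta
\end{equation}
takes integer values.

\begin{dfn}
A \emph{twisted link} is an oriented colored link with a function $g_K\colon\{0,1,2\}\to\Z$ on each component $K$. A \emph{marked diagram} of it is a diagram whose marks on $K$ have sum $g_K+g_K^0$. An ordinary link is given the twists $g_K=0$.
\end{dfn}

This defines the isomorphisms of Theorem~\ref{main}. No framing is needed. We use the following theorem about the underlying complexes; its integral form is discussed in \cite[Section~1.6]{ETW}.

\begin{thm}[{\cite[Theorem~4.5]{ETW}}]\label{ETW}
Each Reidemeister move $T\to T'$ induces a homotopy equivalence $\rho\colon\br T\to\br{T'}$. Assign these maps to Reidemeister moves, and cup, cap and saddle foams to Morse moves. Then the chain map of a movie depends, up to homotopy, only on the isotopy class of the cobordism in $\mathbb R^3\times[0,1]$.
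\end{thm}

\subsection{Simplicity and sliding}

Let $T$ be a single crossing or one side of a Reidemeister move. Choose one endpoint on each strand. For a crossing or a third Reidemeister move, view $T$ as an unoriented braid and choose the bottom endpoints. The decorations at the chosen points form a ring $B_T$, a tensor product of rings $B_a$. They commute with all foams. We write $\HOM$ for complexes of morphisms.

\begin{lem}\label{simple}
The map $B_T\to\HOM(\br T,\br T)$ is a homotopy equivalence, where $B_T$ sits in degree $0$.
\end{lem}

\begin{proof}
We follow \cite[Section~8]{Bar}. For a tangle without crossings or closed components, the claim is Theorem~\ref{RW}(3) after bending. The first and second Reidemeister moves reduce to this case by Theorem~\ref{ETW}.

The remaining tangles are obtained from parallel strands by attaching crossings at the top. By the second Reidemeister move, attaching a crossing is invertible up to homotopy. It therefore induces homotopy equivalences on complexes of morphisms, and it commutes with decorations at the bottom.
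\end{proof}

A \emph{state} of a link diagram is a resolution together with a pigmentation. Its sign is $(-1)^h$, where $h$ is the homological degree. The \emph{arcs} of a diagram are its segments between crossings. A \emph{pigmentation of the link} assigns one set of pigments to each component.

\begin{lem}\label{count}
Fix the pigments on the four arcs at a crossing. The signed number of ways to fill in the crossing is $(-1)^{m-|I\cap J|}$ if $I'=I$ and $J'=J$, and is zero otherwise. Consequently, a decoration $Q$ of the arcs of $D$ satisfies
\[
\str\bigl(Q\mid C(D)\bigr)=\sum_cQ(c),
\]
where $c$ runs over the pigmentations of the link.
\end{lem}

\begin{proof}
There is no filling unless $I+J=I'+J'$ as multisets. In that case the fillings correspond to the sets $Z$ with
\begin{equation}\label{interval}
I\cap J\subset Z\subset J\cap I',
\end{equation}
and have sign $(-1)^{m-|Z|}$. The two bounds in \eqref{interval} differ by $I'\setminus I$, which proves the first claim.

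For the second, use Lemma~\ref{trace}. In a pigmentation of the link, a self-crossing has sign $+1$. The crossings between two given components are even in number and all contribute the same sign. So the total sign is $+1$.
\end{proof}

\begin{lem}\label{slide}
At a crossing, the same decoration placed at the two ends of a strand gives homotopic maps.
\end{lem}

\begin{proof}
By Lemma~\ref{simple}, a decoration $Q$ at the top end is homotopic to some $Q'\in B_T$. Close the crossing up to a link with two components. Extend scalars to the fraction field of $P$, and multiply by the idempotent of $B_T$ corresponding to a pigmentation $c$. Homotopic maps have equal supertraces, so Lemma~\ref{count} gives $Q'(c)=Q(c)$. This holds for all $c$, so $Q'$ is $Q$ placed at the bottom.
\end{proof}

\section{Invariance}\label{sec:inv}

\subsection{Characters of webs}

Fix a pair $\{i,j\}$. Choose distinct nonzero rational numbers $y_l$ for $l\ne i,j$, put $y_i=y_j=0$, and specialize $X_l$ to $y_l$. Then $\ff$ becomes a polynomial $f$ with exactly one double root. The polynomials
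\[
\phi_t(x)=x+(t-1)\,x\prod_{l\ne i,j}(1-x/y_l)
\]
define an action of the multiplicative group on $\Q[x]/(f)$. It scales $x$ by $t$ in the factor $\Q[x]/(x^2)$ and fixes the other factors. Under this specialization,
\begin{equation}\label{special}
u_{ij}\mapsto t,\qquad u_{kl}\mapsto1\quad\text{for }\{k,l\}\ne\{i,j\}.
\end{equation}
We write $\Phi_t$ for the resulting action on $\mathsf M_f$, for any equivariant module $\mathsf M$.

Call two sets of pigments equivalent if they have the same size and agree outside $\{i,j\}$. The classes of sets of size $a$ are the maximal ideals of the finite-dimensional algebra $(B_a)_f$. The group fixes all of them, and so fixes the corresponding idempotents.

A \emph{sector} $\gamma$ of a web is a class of pigmentations that are equivalent on every edge. Let $\varepsilon_\gamma$ be the product of the corresponding idempotents. For every weight $w$, the number $w_{ij}(c)$ is constant on $\gamma$, and we denote it by $w(\gamma)$.

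If a decoration $Q$ specializes to $Q(\gamma)\in\Q[t^{\pm1}]$ on $\gamma$, then
\begin{equation}\label{nil}
\tr(\varepsilon_\gamma Q\,\Phi_t)=Q(\gamma)\tr(\varepsilon_\gamma\Phi_t).
\end{equation}
Indeed, $\varepsilon_\gamma(Q-Q(\gamma))$ lies in the nilradical of the algebra of decorations. This ideal is nilpotent and normalized by $\Phi_t$, so $\varepsilon_\gamma(Q-Q(\gamma))\Phi_t$ is nilpotent.

\begin{lem}\label{webchar}
For a closed twisted web $(\Gamma,w)$, the character $\ch(t)=\tr(\varepsilon_\gamma\Phi_t)$ on $\F(\Gamma)_f$ satisfies
\[
\ch(1)=|\gamma|,\qquad \ch'(1)=|\gamma|\,\bigl(w-\tfrac12\nu\bigr)(\gamma).
\]
\end{lem}

\begin{proof}
The first equality is Lemma~\ref{trace}. By \eqref{special} and \eqref{nil}, the twist multiplies $\ch$ by $t^{w(\gamma)}$, so we may assume $w=0$.

For $G\colon\varnothing\to\Gamma$, the definition of $\omega$ gives $\omega(\overline G)=\omega(G)+\nu(\Gamma)$. So \eqref{evalequi} yields
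\[
(G,F)=(u^\nu\Phi_tG,\Phi_tF).
\]
The pairing is perfect, hence $u^\nu\Phi_t$ is adjoint to $\Phi_{1/t}$. The idempotent $\varepsilon_\gamma$ is self-adjoint and commutes with both. By \eqref{nil}, $t^{\nu(\gamma)}\ch(t)=\ch(1/t)$. Now differentiate at $t=1$.
\end{proof}

\subsection{Characters of diagrams}

Let $D$ be a marked diagram of a twisted link. A sector $\gamma$ of the link is a class of pigmentations of the link that are equivalent on every component. Define $\varepsilon_\gamma$ by placing the corresponding idempotent at one chosen point of each component, and put
\[
\ch_\gamma(D;t)=\str\bigl(\varepsilon_\gamma\Phi_t\mid C_f(D)\bigr).
\]
For a pigmentation $c$ of the link, write $\alpha_K=|c(K)\cap\{i,j\}|$ and $z_{KK'}=|c(K)\cap c(K')\cap\{i,j\}|$.

\begin{prop}\label{moment}
One has $\ch_\gamma(D;1)=|\gamma|$ and
\[
\ch_\gamma'(D;1)=\sum_{c\in\gamma}\Bigl(\sum_K(g_K+\tfrac12\eta)(\alpha_K)-\sum_{\{K,K'\}}\lk(K,K')\,(\alpha_K\alpha_{K'}-z_{KK'})\Bigr),
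\]
where $\{K,K'\}$ runs over pairs of distinct components. In particular, both numbers depend only on the twisted link and on $\gamma$.
\end{prop}

\begin{proof}
The first equality is Lemma~\ref{count}. By Lemma~\ref{webchar}, $\ch'_\gamma(D;1)$ is the signed sum of $w-\frac12\nu$ over the states whose pigments at the chosen points are as prescribed by $\gamma$. We split this weight into local terms.

The two merge vertices of $W_k$ contribute $\delta_M-\delta_I-\delta_Y+\delta_{I'}-\delta_V-\delta_Z$ to $\nu$. By \eqref{crosstwist}, a crossing of sign $\pm$ therefore contributes
\begin{equation}\label{symtwist}
\mp\tfrac12\mu-\tfrac12(\delta_{I'}-\delta_I),\qquad\text{where}\quad \mu=\delta_M+\delta_Z-\delta_Y-\delta_V .
\end{equation}
The arcs contribute their marks and the terms $-\frac12\turn(e)\alpha_e$.

All terms other than those involving $\mu$ depend only on the pigments of the arcs. By Lemma~\ref{count}, only pigmentations $c\in\gamma$ of the link contribute to them, and each gives
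\begin{equation}\label{arcs}
\sum_K\bigl(g_K+g_K^0-\tfrac12\rot(K)\,\alpha\bigr)(\alpha_K).
\end{equation}

It remains to sum $\mu$ at one given crossing. Let $\alpha,\beta,\alpha',z$ be the numbers of elements of $\{i,j\}$ in $I,J,I',Z$. Then
\begin{equation}\label{mu}
\begin{split}
\mu&=\tbinom{\alpha+\beta-z}2+\tbinom z2-\tbinom{\beta-z}2-\tbinom{\alpha'-z}2\\
&=\tbinom\alpha2-\tbinom{\alpha'}2+\alpha\beta-z(1+\alpha-\alpha'),
\end{split}
\end{equation}
which is affine in $z$. First sum over the fillings of all the other crossings. By Lemma~\ref{count}, we may then assume that pigments go straight through them.

\emph{A crossing between distinct components $K$ and $K'$.} The pigments are now constant along every component. So $I'=I$, $Z=I\cap J$, and $\mu=\alpha_K\alpha_{K'}-z_{KK'}$. The signs of the crossings between $K$ and $K'$ add up to $2\lk(K,K')$. This gives the last term of the formula.

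\emph{A self-crossing of a component $K$ of color $a$.} The crossing cuts $K$ into two loops, pigmented by $J'=I$ and $I'=J$. The other crossings contribute the sign $+1$, because any two distinct loops or components cross an even number of times. Fix the set, $I$ or $J$, of the loop that contains the chosen point. We sum $(-1)^{a-|Z|}\mu$ over the other set and over $I\cap J\subset Z\subset J$.
\begin{itemize}
\item If $|J\setminus I|\ge2$, the sum over $Z$ vanishes, since $\mu$ is affine in $z$.
\item If $J=I$, it equals $\alpha^2-\alpha=2\delta(\alpha)$.
\item If $J$ is obtained from $I$ by replacing $l$ with $l'$, then by \eqref{mu} it equals $-1$ when $\{l,l'\}=\{i,j\}$, and $0$ otherwise.
\end{itemize}
The total is $(2\delta-\eta)(\alpha_K)$. The self-crossings of $K$ thus contribute $\frac12\wri(K)(\eta-2\delta)(\alpha_K)$ for each $c\in\gamma$. Adding this to \eqref{arcs} and using \eqref{gzero} completes the proof.
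\end{proof}

\subsection{Reidemeister moves}

An \emph{elementary move} $T\to T'$ between marked tangles is one of the following.
\begin{itemize}
\item A Reidemeister move, with $\rho$ as in Theorem~\ref{ETW}. For the first move, a mark inside the tangle compensates for the change of $g^0_K$.
\item The passage of a mark through a crossing, with $\rho$ the identity.
\end{itemize}
Two marked diagrams of a twisted link are related by elementary moves, planar isotopies, and merging or splitting marks on an arc. The last two operations induce equivariant isomorphisms.

\begin{prop}\label{rho}
For every elementary move, the class of $\rho$ in $H^0\HOM(\br T,\br{T'})$ is invariant.
\end{prop}

\begin{proof}
For the passage of a mark $g$, the map $\Phi(\mathrm{id})$ is the product of $u^g$ at one end of a strand and $u^{-g}$ at the other. It is homotopic to the identity by Lemma~\ref{slide}.

Consider a Reidemeister move. By Lemma~\ref{simple}, $H^0\HOM(\br T,\br{T'})$ is free over $B_T$ with basis $\rho$. Hence $\Phi(\rho)\simeq\theta\rho$ for a unique $\theta\in S\otimes B_T$. Applying $\Phi$ to a homotopy inverse of $\rho$ shows that $\theta$ is a unit.

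The element $\theta$ is determined by its values $\theta(c)$ on the pigmentations of the strands. These are units of
\[
S\otimes P=\Z[X,\xi]\bigl[u_{ij}^{-1}: i<j\bigr].
\]
The polynomials $u_{ij}$ are distinct and monic of degree one in $\xi_1$, hence irreducible and pairwise non-associate. So
\[
\theta(c)=\pm\prod_{i<j}u_{ij}^{r_{ij}}
\]
for some integers $r_{ij}$ depending on $c$.

Close up $T$ and $T'$ by the reflection of $T$, with no further marks. We obtain marked diagrams $D$ and $D'$ of the same twisted link, in which each strand of $T$ lies on its own component. Fix $c$ and $\{i,j\}$, and let $\gamma$ be the sector of $c$. Place $\varepsilon_\gamma$ at the endpoints that define $B_T$.

The homotopy equivalence $\rho\colon C_f(D)\to C_f(D')$ commutes with $\varepsilon_\gamma$ and satisfies $\Phi_t\rho\simeq\rho\,\theta\,\Phi_t$. Taking supertraces and using \eqref{special} and \eqref{nil}, we find
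\[
\ch_\gamma(D';t)=\pm\,t^{r_{ij}}\ch_\gamma(D;t).
\]
By Proposition~\ref{moment}, the two characters have the same nonzero value and the same derivative at $t=1$. Thus the sign is positive and $r_{ij}=0$. Therefore $\theta=1$.
\end{proof}

As in \cite{GR26}, we work in a \emph{relative homotopy category}. It is obtained from the homotopy category of bounded complexes of equivariant modules, finitely generated and projective over $R$, by inverting the equivariant maps that are homotopy equivalences over $R$. Theorem~\ref{main} follows from the next statement.

\begin{thm}\label{inv}
If $D$ and $D'$ differ by an elementary move, then $\rho\colon C(D)\to C(D')$ lifts to an isomorphism in the relative homotopy category. Hence the isomorphism class of $C(D)$ there is an invariant of the twisted link.
\end{thm}

\begin{proof}
Put $\mathsf H=\HOM(\br T,\br{T'})$. It is a bounded complex of equivariant modules, free of finite rank over $R$. By Lemma~\ref{simple} it splits over $R$, with homology $B_T\rho$ in degree $0$.

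Let $\mathsf H'\subset\mathsf H$ agree with $\mathsf H$ in negative degrees and vanish in positive degrees. In degree $0$, let it consist of the cycles whose class lies in $R\rho$. Its terms are finitely generated and projective. By Proposition~\ref{rho} it is an equivariant subcomplex, and the projection $\mathsf H'\to R\rho\cong R$ is equivariant. This projection is a homotopy equivalence over $R$, with inverse $1\mapsto\rho$.

The projection and the composition of foams give equivariant chain maps
\[
C(D)\longleftarrow\mathsf H'\otimes C(D)\longrightarrow C(D').
\]
The left one is a homotopy equivalence over $R$. Composing its inverse with the right one gives $\rho$. So the right one is a homotopy equivalence too.
\end{proof}

\section{Functoriality}\label{sec:funct}

Let $\Sigma$ be a connected component of a colored link cobordism, with incoming boundary $\partial_0\Sigma$ and outgoing boundary $\partial_1\Sigma$. Let $b_r$ be the number of components of $\partial_r\Sigma$, and $\ell_r$ the sum of their pairwise linking numbers. Put
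\[
A(\Sigma)=\tfrac12\bigl(b_1-b_0-\chi(\Sigma)\bigr)\,\eta+(\ell_1-\ell_0)(\eta-2\delta).
\]
This function takes integer values.

\begin{dfn}
A cobordism of twisted links is \emph{balanced} if each of its components $\Sigma$ satisfies
\[
\sum_{K\subset\partial_0\Sigma}g_K-\sum_{K\subset\partial_1\Sigma}g_K=A(\Sigma).
\]
\end{dfn}

Every cobordism without closed components is balanced for suitable twists of its ends.

\begin{thm}\label{funct}
The map of a balanced cobordism lifts to the relative homotopy category. Homology is therefore a functor from twisted links and isotopy classes of balanced cobordisms to equivariant modules.
\end{thm}

\begin{proof}
Consider first a single Morse move, and let $\Sigma$ be the disk or pair of pants that contains the critical point. By Theorem~\ref{inv}, we may move the marks of $\partial\Sigma$ onto the facet of the cup, cap or saddle.

Write $\Delta$ for the change, from $\partial_0\Sigma$ to $\partial_1\Sigma$, of a quantity summed over components. The table gives $\omega=-\frac12\chi(\Sigma)\eta-\frac12(\Delta\rot)\,\alpha$. A Morse move changes no crossing, so $\Delta\wri=-2(\ell_1-\ell_0)$. By \eqref{gzero},
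\[
\omega+\Delta g^0=A(\Sigma).
\]
So \eqref{invariant} is exactly the balancing condition, and the foam is invariant.

Now cut an arbitrary cobordism into Reidemeister and Morse moves. For each of its components $\Sigma$, the function $A(\Sigma)$ is the sum of the functions $A$ of its pieces. Indeed, $\chi$ is additive and the changes of $b_r$ telescope. The changes of $\ell_r$ telescope too, because merging $K$ and $K'$ lowers the sum of the pairwise linking numbers of any link containing them by $\lk(K,K')$. In particular, composites of balanced cobordisms are balanced.

Form the graph whose vertices are the pieces of $\Sigma$ and whose edges are the intermediate link components. It is connected. The balancing equations at its vertices can therefore be solved for the intermediate twists, along a spanning tree, as soon as their sum holds. This sum is the balancing condition for $\Sigma$.

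With these twists every piece lifts, by the first part of the proof and Theorem~\ref{inv}. The underlying map is that of Theorem~\ref{ETW}, so it depends only on the isotopy class of the cobordism.
\end{proof}

\begin{rmk}
The lift is built from a movie and a choice of intermediate twists. We do not claim that it is independent of these choices in the relative homotopy category. Its underlying homotopy class and its action on homology are.
\end{rmk}

\section{The Witt algebra}\label{sec:witt}

\subsection{The operators}

Let $\Lambda$ be a $\Bbbk$-algebra and $x\mapsto\phi(x)$ an automorphism of $\Lambda[x]$. The pair $(\ff,\phi\bmod\ff)$ is a point of $S$ with values in $\Lambda\otimes_\Z R$. It gives a $\Lambda$-linear chain map $\Phi_\phi$ on $\Lambda\otimes_\Z C(D)$. These maps compose like the substitution operators on $\Lambda[x]$, so the group $\Aut(\mathbb A^1)$ acts. Its Lie algebra is $\mathfrak W$, with basis $L_n=-x^{n+1}\partial_x$. Explicitly,
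\[
\Phi_{x-\varepsilon x^{n+1}}=1+\varepsilon L_n\qquad(\varepsilon^2=0).
\]

The Landweber--Novikov algebra is the algebra of distributions of the subgroup of substitutions $x+\sum_{k\ge1}b_kx^{k+1}$ with nilpotent coefficients. Over $\mathbb F_p$, the subgroup of substitutions $x+\sum_{k\ge1}b_kx^{p^k}$ gives the reduced powers. All these operators preserve the homological degree. The zigzags of Theorem~\ref{inv} remain homotopy equivalences after any change of coefficients. This proves Theorem~\ref{witt}(1).

More generally, for $v\in\Bbbk_N[x]$, define $L_v$ by $\Phi_{x-\varepsilon v}=1+\varepsilon L_v$. This operator is the composite of $\Phi$ with a derivation of $S$ along the point $\phi=x$, and that derivation is $\Bbbk_N$-linear in $v\bmod\ff$. Taking $v=x^{n+1}\ff(x)$ proves Theorem~\ref{witt}(2).

\begin{rmk}
The substitutions that fix $0$ preserve the polynomial $x^N$. So the operators $L_n$ for $n\ge0$, the Landweber--Novikov operations and the reduced powers also act on non-equivariant homology. There $L_n=0$ for $n\ge N-1$.
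\end{rmk}

\subsection{Comparison with red dots}

Assume that $2$ is invertible in $\Bbbk$. For a weight $w$ with values in $\Bbbk$, let
\[
\kappa_n(w)=-\sum_{i<j}w_{ij}\,h_n(X_i,X_j).
\]
For integral $w$, this is the derivative of $u^w$ in the direction $L_n$. The solid red dot of \cite{GR26} is $\kappa_n(\eta)$, and the hollow dot minus the triangular dot is $\kappa_n(2\delta)$. The next statement is Theorem~\ref{witt}(3).

\begin{prop}
For all $s$ and $\lambda$, the operator $L_n^{s,\lambda}$ of \cite{GR26} acts on the homology of a diagram as
\[
L_n+\sum_K\kappa_n\bigl(\tfrac12\wri(K)(\eta-2\delta)-\tfrac12\eta\bigr),
\]
where each decoration is placed on the component $K$.
\end{prop}

\begin{proof}
Take as reference the infinitesimal action on state spaces defined by $\frac12\deg$ in place of $\omega$. Our action on a twisted web is the reference action plus $\kappa_n(w-\frac12\nu)$.

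Let $\nu^{\mathrm v}$ be the vertex part of $\nu$. For an edge $e$ of thickness $a$, put $\pi_e=(n+1)(a-1)p_n^{(e)}$. The formulas of \cite[Section~2.3]{GR26} give the reference action plus
\[
\kappa_n\bigl(-(s-\tfrac12)\nu^{\mathrm v}\bigr)+\lambda\sum_{\text{merge vertices}}(\pi_{\text{thick}}-\pi_{\text{left}}-\pi_{\text{right}}).
\]
The red dots of \cite[Section~5.1]{GR26} add, at a crossing of sign $\pm$,
\[
\kappa_n\bigl(sw^\pm-(1-s)w^\mp\bigr)-\lambda(\pi_M-\pi_Y-\pi_V-\pi_Z).
\]
The total at the crossing is
\[
\kappa_n\bigl(\mp\tfrac12\mu-(s-\tfrac12)(\delta_{I'}-\delta_I)\bigr)+\lambda(\pi_{I'}-\pi_I).
\]
Compare this with \eqref{symtwist}. By Lemma~\ref{slide}, the differences between decorations of $I'$ and $I$ act by zero on homology. Our action has in addition the terms on the arcs, which add up on $K$ to $\kappa_n(g_K^0-\frac12\rot(K)\alpha)$. Conclude by \eqref{gzero}.
\end{proof}

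\subsection{Maximality}

We prove Theorem~\ref{witt}(4). Linear combinations of the $L_n$ lift by part~(1). For the converse, the right-handed trefoil suffices.

The usual Gaussian elimination for two-strand torus links (see for instance \cite{GR25}) identifies its top homology group with the cokernel of $x_1-x_2$ on the state space of the theta web,
\[
\Bbbk_N[x_1,x_2]\Big/\Bigl(\ff(x_1),\ \frac{\ff(x_1)-\ff(x_2)}{x_1-x_2}\Bigr).
\]
This cokernel is $\Bbbk_N[x]/(\ff,\ff')$. Its zeroth Fitting ideal is generated by the discriminant $\mathrm{disc}=\prod_{i<j}(X_i-X_j)^2$.

Suppose that $\partial$ has a lift $\nabla$. Keeping only its diagonal part, we may assume that $\nabla$ preserves homological degree. Then $1+\varepsilon\nabla$ is a semilinear automorphism over $1+\varepsilon\partial$. Fitting ideals commute with base change, so $\mathrm{disc}$ divides $\partial(\mathrm{disc})$.

Extend $\partial$ to the fraction field of $\Bbbk[X_1,\dots,X_N]$. Then $\partial X_i=-(\partial\ff)(X_i)/\ff'(X_i)$, where $\partial\ff$ is obtained by differentiating the coefficients. So $\partial X_i$ and $\partial X_j$ have at most simple poles along $X_i=X_j$, with opposite residues $\pm\varrho$. The polynomial
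\[
\frac{\partial(\mathrm{disc})}{\mathrm{disc}}=2\sum_{k<l}\frac{\partial X_k-\partial X_l}{X_k-X_l}
\]
would have a double pole there with coefficient $4\varrho$. Hence $\varrho=0$.

It follows that $\partial X_1$ is a polynomial. It is symmetric in the other variables, so it equals $v(X_1)$ for some $v\in\Bbbk_N[x]$ of degree less than $N$. By symmetry $\partial X_i=v(X_i)$ for all $i$. Thus $\partial$ is a combination of $L_{-1},\dots,L_{N-2}$. \qed

\begin{rmk}
The last two paragraphs recover Saito's description \cite{Sai} of the vector fields tangent to the discriminant. Together with Theorem~\ref{witt}(2), this shows that the Witt action is precisely a flat connection with logarithmic poles along the discriminant.
\end{rmk}

\section{Base points}\label{sec:split}

We prove Theorem~\ref{split}. Links are now uncolored, and $C=C_{x^N}(D)$ is taken over $\Bbbk$ with its quantum grading. The base point makes $C$ a complex of modules over $\Bbbk[x]/(x^N)$. Up to a shift, the reduced complex is $x^{N-1}C$.

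\subsection{Prime powers}

Assume (2). Then $\mathcal A=\Bbbk[t]/(t^N)$ is a Hopf algebra with $t$ primitive, and $x\mapsto x+t$ is an automorphism of $\mathcal A[x]/(x^N)$. By Theorem~\ref{main}, the map $\Phi_{x+t}$ makes $C$ a complex of graded $\mathcal A$-comodules. It satisfies
\[
\Phi_{x+t}(xm)=(x+t)\,\Phi_{x+t}(m).
\]
So $C$ is a complex of Hopf modules. The fundamental theorem of Hopf modules gives
\[
C\cong\Bbbk[x]/(x^N)\otimes_\Bbbk C^{\mathrm{inv}},
\]
where $C^{\mathrm{inv}}$ is the subcomplex of invariants. In particular $x^{N-1}C\cong C^{\mathrm{inv}}$ up to a shift. The complex $C^{\mathrm{inv}}$ does not involve the base point. This proves (1) and the last assertion of the theorem.

\subsection{Torus knots}

The converse rests on the following computation.

\begin{prop}\label{torus}
Let $2\le n\le N$ and $r=n(n-1)+1$. The top homology group of the torus knot $T(n,r)$ over $\Bbbk$ contains, in its lowest quantum degree, a class $v$ such that $\Bbbk v\cong\Bbbk$ and
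\[
\tbinom N{n-1}\,x^{N-n+1}v=0 .
\]
\end{prop}

\begin{proof}
Take the closure of $(\sigma_1\cdots\sigma_{n-1})^r$, which has $k=r(n-1)$ crossings. Let $\Gamma$ be the resolution with a dumbbell $W_0$ at every crossing. The top homology group is the quotient of the state space of $\Gamma$ by the images of zips from webs $\Gamma'$ with one dumbbell fewer. Put $e_0=-n(N-n)-k$.

\emph{Degrees.} In the state sum of \cite{MOY} for $\Gamma$ or $\Gamma'$, a pigmentation contributes $q^e$, with $e$ defined as follows. Start from $\sum_l(2i_l-N-1)$, where $i_1,\dots,i_n$ are the pigments at the bottom of the braid. At each dumbbell, add $0$ if the two pigments exchange positions. If they keep their positions, add $-1$ when the smaller one is on the left and $+1$ otherwise.

If the $i_l$ are distinct, then $e\ge e_0$ for $\Gamma$ and $e\ge e_0+1$ for $\Gamma'$. If two of them coincide, then every complete block $\sigma_1\cdots\sigma_{n-1}$ has a dumbbell that does not contribute $-1$. For both webs we then get
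\[
e\ge-n(N-1)-k+r=e_0+1 .
\]
So $\F(\Gamma)$ lies in degrees at least $e_0$. Zips have degree $1$, so their images lie in degrees at least $e_0+2$.

\emph{The class.} Define a foam $v\colon\varnothing\to\Gamma$ by the following movie.
\begin{itemize}
\item Create a circle of thickness $n$ by a cup, of degree $-n(N-n)$.
\item Split part of it into $n$ thin strands by digon cups, of total degree $-\binom n2$.
\item Create the $k$ dumbbells, last one first. For each, use associativity to make the two relevant strands issue from an edge of thickness $2$, and apply a digon cup of degree $-1$ to that edge.
\item Use associativity and $n-1$ unzips, of total degree $\binom n2$, to remove the edge of thickness $n$ and the two trees adjacent to it.
\end{itemize}
The degree of $v$ is $e_0$.

Let $c$ be the pigmentation of $\Gamma$ that gives the $l$th strand the pigment $l$ throughout. Reading the movie backward shows that $c$ extends uniquely to $v$. The idempotent $\varepsilon_c$ of $c$ is a decoration with coefficients in $P[\mathrm{disc}^{-1}]$. By \eqref{eval}, $(v,\varepsilon_cv)$ is a unit of this ring. Hence $v$ is divisible by no prime in $\F(\Gamma)$. Since $v$ lies in the lowest degree, it belongs to a homogeneous $R$-basis. The degree bounds now show that its homology class spans a copy of $\Bbbk$ in the lowest quantum degree.

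\emph{The relation.} Let $x_1,\dots,x_n$ be the decorations at the bottom of the braid. In every pigmentation of $v$, these $n$ strands carry distinct pigments. So the divided difference of $\ff$ at $x_1,\dots,x_n$ annihilates $v$. For $f=x^N$ this reads
\[
h_{N-n+1}(x_1,\dots,x_n)\,v=0 .
\]
The closure is a knot, so all the $x_l$ act on homology as $x$, by Lemma~\ref{slide}. Finally, $h_{N-n+1}(x_1,\dots,x_n)$ has $\binom N{n-1}$ monomials.
\end{proof}

Assume (1). In a graded module of the form $V\otimes_\Bbbk\Bbbk[x]/(x^N)$, multiplication by $x^d$ with $d<N$ is injective on the part of lowest degree. By Proposition~\ref{torus}, it follows that $\binom Nj=0$ in $\Bbbk$ for all $0<j<N$. The greatest common divisor of these integers is $p$ if $N$ is a power of the prime $p$, and is $1$ otherwise. Since $\Bbbk\ne0$, this gives (2) and completes the proof of Theorem~\ref{split}. \qed

\end{document}
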